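\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Modified $K$-energy on toric Fano manifolds]{A short proof of the properness of the modified $K$-energy on toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Wang, Zhou and Zhu that a toric Fano manifold is modified $K$-stable for toric degenerations and has proper modified $K$-energy on invariant potentials. The main estimate takes one application of Green's identity and one of Jensen's inequality. The same method gives the optimal lower bound for the energy, up to an additive constant.
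\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Fano manifold of dimension $n$ and $\omega_g\in 2\pi c_1(M)$ a K\"ahler form with Ricci potential $h_g$, so that ${\rm Ric}(\omega_g)-\omega_g=\sqrt{-1}\partial\bar\partial h_g$. The potential $\theta_X(\omega_g)$ of a holomorphic vector field $X$ is fixed by
$$i_X\omega_g=\sqrt{-1}\bar\partial\theta_X(\omega_g),\qquad \int_Me^{\theta_X(\omega_g)}\frac{\omega_g^n}{n!}=\int_M\frac{\omega_g^n}{n!}=:V.$$
Tian and Zhu \cite{TZ} singled out the \emph{soliton vector field} $X$ by the vanishing of their modified Futaki invariant. They also attached to $X$ a modified $K$-energy $\mu_{\omega_g}$, whose critical points are the K\"ahler-Ricci solitons. Wang, Zhou and Zhu \cite{WZZ} extended the invariant to a number $F_1$ defined for test configurations.

Suppose that $M$ is toric, with torus $T=(\mathbb C^*)^n$ and $G_0=(S^1)^n$, and that $g$ is $G_0$-invariant. Write $\mathcal H_{G_0}$ for the space of $G_0$-invariant K\"ahler potentials, $\phi_\sigma$ for a potential of $\sigma^*\omega_\phi$, and $I_{\omega_g}$, $J_{\omega_g}$ for the weighted Aubin functionals recalled in Section 3. Our purpose is to reprove the main theorem of \cite{WZZ}.

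\begin{theorem}\label{main}
Let $M$ be a toric Fano manifold.
\begin{enumerate}
\item[(i)] Every toric degeneration of $M$ has $F_1\ge0$, with equality if and only if it is trivial.
\item[(ii)] There are $\delta,C>0$ such that
$$\mu_{\omega_g}(\phi)\ge\delta\inf_{\sigma\in T}I_{\omega_g}(\phi_\sigma)-C,\qquad\forall\,\phi\in\mathcal H_{G_0}.$$
\end{enumerate}
\end{theorem}

The difficulty in (ii) is to bound $\int\log\det D^2u$ from above for a convex function $u$ on the moment polytope $P$. Following Donaldson \cite{D} and Zhou-Zhu \cite{ZZ}, the proof in \cite{WZZ} tests $D^2u$ against the inverse Hessian of a reference potential. This leaves a boundary term $\int_{\partial P}u$, which is absorbed by a compactness argument and a rescaling. A Green function estimate then transfers the result to $M$. Hisamoto \cite{H} uses the same scheme for general polarizations, and the resulting estimate is an input to the recent work \cite{HZ}.

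Other approaches work with the Legendre transform of $u$. Berman and Berndtsson \cite{BB} first prove coercivity of the Ding functional, using Pr\'ekopa's theorem. Cordero-Erausquin and Klartag \cite{CK} obtain such a bound from the functional Santal\'o inequality; combined with Jensen's inequality, it gives an estimate of the type of Proposition \ref{F-proper} below. Santambrogio \cite{S} proves an inequality that amounts to coercivity on the polytope, by bounding an entropy in terms of a first moment and then bounding that moment with a specially chosen transport plan.

We keep Donaldson's idea of integrating by parts, but test $D^2u$ against a \emph{scalar} function that vanishes to \emph{second} order on $\partial P$. No boundary term appears, and the required bound follows at once (Lemma \ref{det}). Thus the proof uses no compactness argument, Green function, Ding functional, convex-geometric inequality of Pr\'ekopa or Santal\'o type, or optimal transport. We quote only the standard dictionary of toric geometry and the general formula \eqref{energy} for $\mu_{\omega_g}$. The reduction in Proposition \ref{reduction} and the inequality \eqref{LH} are in \cite{D,ZZ,WZZ}, and we include their proofs.

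A few more lines give the following refinement, which we have not found in the literature.

\begin{theorem}\label{sharp}
Put $J_T(\phi)=\inf_{\sigma\in T}J_{\omega_g}(\phi_\sigma)$. There is a constant $C$ such that
$$\mu_{\omega_g}(\phi)\ge J_T(\phi)-(n-1)\log\big(1+J_T(\phi)\big)-C,\qquad\forall\,\phi\in\mathcal H_{G_0}.$$
The two sides differ by a bounded amount along a family of potentials with $J_T\to\infty$.
\end{theorem}

The two parts of Theorem \ref{main} are proved in Sections 2 and 3, and Theorem \ref{sharp} in Section 4. The letters $c,C$ denote positive constants that depend only on $(M,g)$.

\section{Toric degenerations and their modified Futaki invariant}

The anticanonical polytope of $M$ is
$$P=\{x\in\mathbb R^n:\ l_i(x):=1-\langle\ell_i,x\rangle>0,\ i=1,\dots,d\}.$$
Since $M$ is smooth, the normals $\ell_i$ of the facets through any vertex form a basis of $\mathbb Z^n$. The soliton vector field is $X=\sum\theta_jw_j\,\partial/\partial w_j$, where $w_j$ are the coordinates on $T$ and $\theta_j\in\mathbb R$. Put
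$$\theta(x)=\sum\theta_jx_j,\qquad Z=\int_Pe^{\theta}dx,\qquad dm=Z^{-1}e^{\theta}dx .$$
Then $m$ is a probability measure on $P$ with $c\,dx\le dm\le C\,dx$. The condition that defines $X$ reads \cite{TZ,WZ}
\begin{equation}\label{bary}
\int_Px\,dm=0 .
\end{equation}

For a convex function $u$ on $\overline P$, set
$$\mathcal L(u)=\int_P\langle x,\nabla u\rangle\,dm,\qquad H(u)=\int_Pu\,dm-u(0).$$
By \eqref{bary}, neither changes when an affine function is added to $u$. After subtracting a supporting affine function at $0$, we can therefore assume that $u$ is \emph{normalized}, that is, $u\ge u(0)=0$. Then $H(u)=\int_Pu\,dm$, which is positive unless $u\equiv0$. Integrating the tangent inequality $\langle x,\nabla u(x)\rangle\ge u(x)-u(0)$, we get
\begin{equation}\label{LH}
\mathcal L(u)\ge H(u)\ge0,\qquad\text{and }H(u)=0\text{ only if $u$ is affine.}
\end{equation}

A toric degeneration \cite{D} is given by a convex rational piecewise linear function $u$ and an integer $R>\max_{\overline P}u$. As in \cite{WZZ}, the data are scaled so that the affine pieces of $u$ have integer coefficients. The degeneration is trivial, meaning isomorphic to $M\times\mathbb C$, exactly when $u$ is affine. The sections of degree $k$ on the central fibre have a basis indexed by $B_k=k\overline P\cap\mathbb Z^n$. On the section indexed by $\alpha$, the field $X$ has weight $\theta(\alpha)$ and the $\mathbb C^*$-action has weight $k(R-u)(\alpha/k)$. With $N_k=\#B_k$, the definition of $F_1$ in \cite{WZZ} is therefore
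$$S_1=k\sum_{\alpha\in B_k}\big(e^\theta(R-u)\big)(\alpha/k),\qquad S_2=\frac12\sum_{\alpha\in B_k}\big(\theta e^\theta(R-u)\big)(\alpha/k),$$
$$-\frac{S_1-S_2}{kN_k}=F_0+F_1k^{-1}+o(k^{-1}).$$

We need two terms of the Euler-Maclaurin expansion (cf.\ \cite{D,GS}). For the anticanonical polytope they come from the midpoint rule.

\begin{lemma}\label{sum}
Let $f$ be the product of a smooth function on $\mathbb R^n$ and a maximum of finitely many affine functions. Then
$$\sum_{\alpha\in B_k}f(\alpha/k)=k^n\int_Pf\,dx+\frac{k^{n-1}}2\int_P\big(nf+\langle x,\nabla f\rangle\big)dx+O(k^{n-2}).$$
\end{lemma}

\begin{proof}
Near each of its points, $\overline P$ coincides in a suitable basis of $\mathbb Z^n$ with $K=\{x_1\le1,\dots,x_n\le1\}$. By a partition of unity, we may assume that $f$ has compact support and replace $\overline P$ by $K$.

The unit cubes centred at the lattice points of $kK$ tile $(k+\frac12)K$, and $O(k^n)$ of them meet the support of $y\mapsto f(y/k)$. The mean of this function on a cube differs from its central value by $O(k^{-2})$. The exceptions are the $O(k^{n-1})$ cubes that meet a crease, where the difference is $O(k^{-1})$. So, up to $O(k^{n-2})$, the sum equals
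$$\int_{(k+\frac12)K}f(y/k)\,dy=k^n(1+\varepsilon)^n\int_Kf\big((1+\varepsilon)x\big)dx,\qquad\varepsilon=\frac1{2k}.$$
Finally, $f((1+\varepsilon)x)-f(x)-\varepsilon\langle x,\nabla f(x)\rangle$ is $O(\varepsilon^2)$ outside a set of measure $O(\varepsilon)$, on which it is $O(\varepsilon)$. Expanding in $\varepsilon$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $f=(u-R)e^\theta$. Since $\theta$ is linear, $\langle x,\nabla f\rangle-\theta f=\langle x,\nabla u\rangle e^\theta$. Lemma \ref{sum}, applied to $f$, $\theta f$ and $1$, gives
\begin{align*}
-\frac{S_1-S_2}{k}&=\sum_{\alpha\in B_k}\Big(f-\frac{\theta f}{2k}\Big)(\alpha/k)=k^n\Big[\Big(1+\frac n{2k}\Big)\int_Pf\,dx+\frac{Z}{2k}\mathcal L(u)+O(k^{-2})\Big],\\
N_k&=k^n|P|\Big[1+\frac n{2k}+O(k^{-2})\Big].
\end{align*}
Hence $F_1=\frac{Z}{2|P|}\mathcal L(u)$. This vanishes if $u$ is affine, by \eqref{bary}, and is positive otherwise, by \eqref{LH}.
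\end{proof}

\section{Modified $K$-energy of invariant potentials}

For $\phi\in\mathcal H_{G_0}$, let $\omega_\phi=\omega_g+\sqrt{-1}\partial\bar\partial\phi$, and let $\nu_\phi$ be the probability measure $V^{-1}e^{\theta_X(\omega_\phi)}\omega_\phi^n/n!$. The functionals in Theorem \ref{main} are \cite{TZ,CTZ}
$$I_{\omega_g}(\phi)=\int_M\phi\,(d\nu_0-d\nu_\phi),\qquad J_{\omega_g}(\phi)=\int_0^1\!\!\int_M\phi\,(d\nu_0-d\nu_{t\phi})\,dt,$$
\begin{equation}\label{energy}
\mu_{\omega_g}(\phi)=\int_M\log\frac{d\nu_\phi}{d\nu_0}\,d\nu_\phi-(I_{\omega_g}-J_{\omega_g})(\phi)+\int_M\big(h_g-\theta_X(\omega_g)\big)(d\nu_0-d\nu_\phi).
\end{equation}
All three are unchanged when a constant is added to $\phi$.

\subsection{Reduction to the polytope}

We use the following standard facts \cite{Gu,Ab,D}. In the coordinates $\xi_j=\log|w_j|^2$ on the open orbit,
$$\omega_g=\sqrt{-1}\partial\bar\partial\varphi_0(\xi),\qquad h_g=-\varphi_0-\log\det D^2\varphi_0+{\rm const}.$$
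For $\varphi=\varphi_0+\phi$, the map $\nabla\varphi:\mathbb R^n\to P$ is a diffeomorphism. Its inverse is $\nabla u$, where the \emph{symplectic potential} $u$ is the Legendre transform of $\varphi$:
\begin{equation}\label{legendre}
\varphi(\xi)=\sup_{x\in P}\big(\langle x,\xi\rangle-u(x)\big),\quad\text{with the supremum attained at }x=\nabla\varphi(\xi).
\end{equation}
We write $u_0$ for the symplectic potential of $\phi=0$. The function $u-\sum l_i\log l_i$ is smooth on $\overline P$, and $\prod l_i\cdot\det D^2u$ is smooth and positive there. So $u$ is bounded, while $\nabla u$ and $\log\det D^2u$ grow at most logarithmically at $\partial P$.

In the variable $\xi$, the measure $\nu_\phi$ has density $\rho_\phi=Z^{-1}e^{\theta(\nabla\varphi)}\det D^2\varphi$. Hence $\nabla\varphi$ carries $\nu_\phi$ to $m$. The torus $T$ acts by translations of $\xi$, so passing from $\phi$ to $\phi_\sigma$ adds an affine function to $u$, and every affine function arises in this way.

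\begin{proposition}\label{reduction}
For $\phi\in\mathcal H_{G_0}$ with symplectic potential $u$,
\begin{align}
J_{\omega_g}(\phi)&=\int_M\phi\,d\nu_0+\int_P(u-u_0)\,dm,\label{J}\\
\mu_{\omega_g}(\phi)&=\mathcal F(u)+{\rm const},\qquad\mathcal F(u):=\mathcal L(u)-\int_P\log\det D^2u\,dm.\label{F}
\end{align}
\end{proposition}

\begin{proof}
Let $u_t$ be the symplectic potential of $t\phi$. Differentiating the Legendre transform gives $\dot u_t(x)=-\phi(\nabla u_t(x))$. Thus $\int\phi\,d\nu_{t\phi}=-\int\dot u_t\,dm$, which proves \eqref{J}.

It follows that $J_{\omega_g}-I_{\omega_g}=\int\phi\,d\nu_\phi+\int(u-u_0)\,dm$. Also $h_g-\theta_X(\omega_g)=-\varphi_0-\log\rho_0+{\rm const}$. So \eqref{energy} becomes
$$\mu_{\omega_g}(\phi)=\int_{\mathbb R^n}(\log\rho_\phi+\varphi)\,d\nu_\phi+\int_Pu\,dm+{\rm const}.$$
Now substitute $\xi=\nabla u(x)$. Then $\log\rho_\phi=\theta-\log Z-\log\det D^2u$ and $\varphi+u=\langle x,\nabla u\rangle$, and \eqref{F} follows.
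\end{proof}

In particular, $\mu_{\omega_g}(\phi_\sigma)=\mu_{\omega_g}(\phi)$ for all $\sigma\in T$.

\subsection{Lower bound of $\mathcal F(u)$}

The next lemma is the main estimate.

\begin{lemma}\label{det}
Every symplectic potential $u$ satisfies
$$\int_P\log\det D^2u\,dm\le n\log H(u)+C.$$
\end{lemma}

\begin{proof}
We may assume that $u$ is normalized. Let $\chi=\prod_il_i^2$, and let $\Delta$ be the Euclidean Laplacian. Apply Green's identity on $\{\min_il_i>\varepsilon\}$. On the boundary of this set $|\chi\nabla u|+|u\nabla\chi|=O(\varepsilon)$, so letting $\varepsilon\to0$ gives $\int_P\chi\Delta u\,dx=\int_Pu\Delta\chi\,dx$. As $u\ge0$ and $\Delta u>0$, we obtain
\begin{equation}\label{green}
\int_P\chi\Delta u\,dm\le C\int_Pu\,dm=CH(u).
\end{equation}
Each eigenvalue of $D^2u$ is at most $\Delta u$, and $\log\chi$ is integrable. By Jensen's inequality,
\[\frac1n\int_P\log\det D^2u\,dm\le\int_P\log(\chi\Delta u)\,dm-\int_P\log\chi\,dm\le\log H(u)+C.\qedhere\]
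\end{proof}

Combining this with \eqref{LH}, we have

\begin{proposition}\label{F-proper}
Every symplectic potential $u$ satisfies $\mathcal F(u)\ge H(u)-n\log H(u)-C$.
\end{proposition}

\subsection{Lower bound of $\mu_{\omega_g}$}

It remains to compare $I_{\omega_g}$ with $H$.

\begin{lemma}\label{compare}
If the symplectic potential $u$ of $\phi$ is normalized, then $\phi\le C$ and $I_{\omega_g}(\phi)\le CH(u)+C$.
\end{lemma}

\begin{proof}
Let $\varphi_P(\xi)=\max_p\langle p,\xi\rangle$, where $p$ runs over the vertices of $P$. Since $u\ge0$ and $u_0$ is bounded, \eqref{legendre} gives $\varphi\le\varphi_P$ and $|\varphi_0-\varphi_P|\le C$. Hence $\phi\le C$.

At $\xi=\nabla u(x)$, the tangent inequality between $x$ and $\frac{x+p}2$ gives
$$\varphi_P(\xi)-\varphi(\xi)=u(x)+\max_p\langle p-x,\nabla u(x)\rangle\le2\sum_pu\Big(\frac{x+p}2\Big).$$
Moreover $\int_Pu(\frac{x+p}2)\,dx\le2^n\int_Pu\,dx$, because $\frac12(P+p)\subset P$. Therefore
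\[I_{\omega_g}(\phi)\le C+\int_{\mathbb R^n}(\varphi_P-\varphi)\,d\nu_\phi\le C+CH(u).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Choose $\sigma\in T$ and the additive constant in $\phi_\sigma$ so that the symplectic potential $u$ of $\phi_\sigma$ is normalized. By Propositions \ref{reduction} and \ref{F-proper} and Lemma \ref{compare},
\[\mu_{\omega_g}(\phi)=\mu_{\omega_g}(\phi_\sigma)\ge\tfrac12H(u)-C\ge\delta I_{\omega_g}(\phi_\sigma)-C'.\qedhere\]
\end{proof}

\section{The optimal inequality and the conic case}

This section is not needed for Theorem \ref{main}. We first identify $J_T$ up to a bounded term (cf.\ \cite{ZZ,H}).

\begin{lemma}\label{JH}
For $\phi\in\mathcal H_{G_0}$ with symplectic potential $u$, we have $J_T(\phi)\ge0$ and $|J_T(\phi)-H(u)|\le C$.
\end{lemma}

\begin{proof}
By \eqref{J} and \eqref{legendre},
$$J_{\omega_g}(\phi)=\int_P\big(\varphi(\nabla u_0)+u-\langle x,\nabla u_0\rangle\big)dm\ge0.$$
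Taking $x=0$ in \eqref{legendre} gives $\varphi\ge-u(0)$, so this formula also shows that $J_{\omega_g}(\phi)\ge H(u)-C$. Both bounds apply to every $\phi_\sigma$, with the same value of $H$. When $u$ is normalized, $\phi\le C$ by Lemma \ref{compare}, and \eqref{J} gives $J_{\omega_g}(\phi)\le H(u)+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Lemma \ref{JH} and \eqref{F}, we may replace $J_T$ by $H$ and $\mu_{\omega_g}$ by $\mathcal F$. Let $u$ be normalized, and put
$$b=\langle x,\nabla u\rangle-u\ge0,\qquad A=\int_Pb\,dm=\mathcal L(u)-H(u)>0,\qquad q=\langle x,\nabla b\rangle=\sum u_{ij}x_ix_j.$$
Integrating by parts as in Lemma \ref{det}, we get $\int_P\chi q\,dx=-\int_Pb\,{\rm div}(\chi x)\,dx$. So $\int_P\chi q\,dm\le CA$.

Hadamard's inequality, in an orthonormal frame whose first vector is $x/|x|$, gives $\det D^2u\le|x|^{-2}q\,(\Delta u)^{n-1}$. The functions $\log|x|$ and $\log\chi$ are integrable. Hence Jensen's inequality and \eqref{green} yield
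$$\int_P\log\det D^2u\,dm\le\log A+(n-1)\log H(u)+C.$$
Since $A\ge\log A$, we conclude that $\mathcal F(u)\ge H(u)-(n-1)\log(1+H(u))-C$.

For the last assertion, take $t\ge1$ and $v_t=\sqrt{1+t^2|x|^2}$. This function is smooth and convex on $\mathbb R^n$, so $u_0+v_t$ is a symplectic potential \cite{Ab,D}. From $t|x|\le v_t\le t|x|+1$ and $\langle x,\nabla v_t\rangle\le v_t$, we get
$$H(u_0+v_t)=t\int_P|x|\,dm+O(1),\qquad\mathcal L(u_0+v_t)\le H(u_0+v_t)+C.$$
The entries of $D^2\varphi_0$ are inner products of the vector fields $w_j\,\partial/\partial w_j$ on the compact manifold $M$. They are therefore bounded, and $D^2u_0\ge c\,{\rm Id}$. On $x^\perp$, the matrix $D^2v_t$ has the eigenvalue $t^2/v_t\ge ct$. Thus $\det D^2(u_0+v_t)\ge c\,t^{n-1}$ on $P$, and
\[\mathcal F(u_0+v_t)\le H(u_0+v_t)-(n-1)\log\big(1+H(u_0+v_t)\big)+C.\qedhere\]
\end{proof}

\begin{remark}
The argument also covers the conic functional of \cite{WZZ}. Let $\theta$ be any linear function, $\tau$ the barycenter of the corresponding measure $m$, and $\beta,\beta_i>0$. Suppose that $D^2u>0$ and that $u-\sum\beta_i^{-1}l_i\log l_i$ is smooth on $\overline P$. Normalizing at $\tau$ instead of $0$ in the proofs of \eqref{LH} and Lemma \ref{det} gives
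$$\beta\int_P\langle x-\tau,\nabla u\rangle\,dm-\int_P\log\det D^2u\,dm\ge\beta H_\tau(u)-n\log H_\tau(u)-C,$$
where $H_\tau(u)=\int_Pu\,dm-u(\tau)$ and $C$ now depends on $P$ and $\theta$. In \cite{WZZ}, smooth and conic solitons are obtained from properness by the flow or the continuity method. That step is separate from Theorem \ref{main}, and we do not reprove it.
\end{remark}

\end{document}
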